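# Quenched large deviations for random projections of proportional dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X^{(n)}$ be an arbitrary random vector in $\mathbb R^n$. For almost every Haar-distributed frame of $k\sim\lambda n$ vectors, we determine the exponential probability that the projection of $X^{(n)}$ has a prescribed empirical law and norm. No independence, symmetry or convexity is assumed. This answers two questions of Lopatto, Ramanan and Xie. The same argument gives the exact codimension at which a random subspace escapes an arbitrary subset of the sphere, and the limiting constant in Kashin's theorem for a random rotation.

## 1. Introduction

### 1.1 Previous results

Let $X^{(n)}$ have law $\mu_n$ and let $O_n$ be an independent Haar orthogonal matrix. The first $k$ coordinates of $O_nX^{(n)}$ are the projection of $X^{(n)}$ on a random $k$-frame.

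*Annealed* large deviation principles (LDPs), which average over $O_n$, are known for every growth rate of $k$ under an asymptotic thin shell condition [KLR]. *Quenched* LDPs, which condition on $O_n$, are known for $k=1$ [GKR], for fixed $k$ (Kim and Ramanan [KR]) and for $k=o(n)$ (Lopatto, Ramanan and Xie [LRX]). These results all concern vectors built from i.i.d. variables. The open problems in [LRX] ask for the regime $k\sim\lambda n$, and for a general condition on $\mu_n$ that gives a quenched LDP.

The regime $k\sim\lambda n$ contains the orthogonally invariant spin glasses. For the uniform measure on $\{\pm1\}^n$ and quadratic functions of $O_nx$, the free energy was found at high temperature in [BS, FW], and recently at all temperatures in [O1]. Spherical perceptrons are solved in [O2], and non-convex Gaussian models with i.i.d. spins in [CHI]. These results use the product or spherical structure of the reference measure. To our knowledge, the quenched LDP for the empirical law of a proportional projection was unknown even for the cube.

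On the geometric side, Gordon's theorem [G] bounds the codimension needed to avoid a set in terms of its Gaussian width. It is sharp for convex cones [ALMT], but not for general sets.

### 1.2 Definitions

We write $\mathrm{KL}$ for relative entropy, $\mathrm I$ for mutual information and $\mathrm{Ent}$ for averaged conditional differential entropy. Put $\mathbb S_n=\{x\in\mathbb R^n:|x|^2=n\}$. Measures carry the weak topology.

**States.** Split $\{1,\dots,n\}$ into $q$ classes whose proportions tend to $\lambda_1,\dots,\lambda_q>0$. For projections, take $q=2$.

A *state* is a tuple $\chi=(\nu_\ell,R_\ell)_{\ell\le q}$ of probability measures $\nu_\ell$ on $\mathbb R$ and numbers $R_\ell\ge\int t^2d\nu_\ell$. It is *proper* if equality holds for all $\ell$. Put $R(\chi)=\sum\lambda_\ell R_\ell$. We use the bounded Lipschitz distance for the $\nu_\ell$ and the usual distance for the $R_\ell$. The sets $\{R\le C\}$ are compact.

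The state $\chi(y)$ of a vector $y$ records the empirical law and the mean square of its coordinates in each class. We study the random measure
$$P_n(\cdot)=\mu_n\{x:\chi(O_nx)\in\cdot\}.$$

**Profiles of $(\mu_n)$.** A $K$-step *exploration* of $\mathbb R^n$ consists of:

- a filtration $\mathcal F_0\subset\dots\subset\mathcal F_K$;
- standard Gaussian vectors $g_k$, each $\mathcal F_k$-measurable and independent of $\mathcal F_{k-1}$;
- a random point $x$ and $\mathcal F_{k-1}$-measurable *guesses* $m_k$.

Let $\mathsf a=\sum_{k\le K}e_k^2\delta_{r_k}$ with $0<r_k\le R$. We call $(R,J,\mathsf a)$ a *finite profile* if, along a subsequence, there are $K$-step explorations such that
$$|x|^2/n\to R,\qquad \langle x,g_k\rangle/n\to e_k,\qquad (|x-m_k|^2/n-r_k)_+\to0$$
in probability, and
$$\limsup\frac1n\,\mathbb E\,\mathrm{KL}\big(\mathrm{law}(x\mid\mathcal F_K)\,\|\,\mu_n\big)\le J+\frac12\int\frac{d\mathsf a}{r}.\tag{1.1}$$
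Let $\mathcal A$ be the closure of the set of finite profiles.

Informally, the density of $\mathsf a$ at $r$ is the fraction of dimensions in which $x$ is still free once it is known up to squared distance $rn$. For example, Brownian motion in a subspace of dimension $\lambda n$ gives $\mathsf a=\lambda\,dr$.

**Profiles of a state.** A *scalar exploration* of $\chi$ consists of:

- a right-continuous filtration $(\mathcal F_s)_{s\le S}$ with a real Brownian motion $W$;
- an $\mathcal F_0$-measurable label $\ell$ with law $(\lambda_\ell)$;
- a variable $t$ with law $\nu_\ell$ given $\ell$.

Put
$$e(s)=\tfrac{d}{ds}\mathbb E[tW_s],\qquad r(s)=\mathbb E\,\mathrm{Var}(t\mid\mathcal F_s).$$
The profile $\mathsf b$ is the image of $e(s)^2ds$ under $r(\cdot)$. Let $\mathcal B$ be the closure of the set of triples $(\chi,J',\mathsf b)$ arising in this way, with finite entropy and
$$J'\ge\tfrac12\log(2\pi eR(\chi))-\mathrm{Ent}(t\mid\mathcal F_S)-\frac12\int\frac{d\mathsf b}{r}.$$

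**The rate function.** For $R=R(\chi)>0$, put
$$\mathcal I(\chi)=\inf_{\substack{(R,J,\mathsf a)\in\mathcal A\\(\chi,J',\mathsf b)\in\mathcal B}}\left\{J+J'+\sup_D\frac12\int_0^R\Big(\frac1{D(r)}-\frac1r\Big)(dr-d\mathsf a-d\mathsf b)\right\}.\tag{1.2}$$
Here $D$ ranges over the concave nondecreasing functions with $D(r)=r$ near $0$. Call $(\mu_n)$ *regular* if $\mathcal I$ is unchanged by passing to subsequences. Neither definition involves the random frame.

### 1.3 Results

**Theorem A.** Let $(\mu_n)$ be any sequence of probability measures on $\mathbb R^n$. Almost surely, for every $\chi$ with $R(\chi)>0$,
$$\lim_{\rho\downarrow0}\limsup_{n\to\infty}\frac1n\log P_n(B(\chi,\rho))=-\mathcal I(\chi).$$
The same holds with $\liminf$ if and only if $(\mu_n)$ is regular. Every sequence has a regular subsequence.

If $(\mu_n)$ is regular and $|X^{(n)}|^2/n$ is exponentially tight in $(0,\infty)$, then $P_n$ almost surely satisfies the LDP at speed $n$ with good rate function $\mathcal I$.

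For the standard examples the formula is one-dimensional.

**Corollary B.** Every sequence $\pi^{\otimes n}$ is regular. So are the uniform measures on $\{\sum|x_i|^p\le n\}$ for $1\le p<\infty$.

In (1.2), $\mathcal A$ may be replaced by the closure of the triples $(\mathbb Et^2,J,\mathsf a)$, where $\mathsf a$ is the profile of an unlabelled scalar exploration and $J+\frac12\int d\mathsf a/r$ is at least:

- $\mathbb E\,\mathrm{KL}(\mathrm{law}(t\mid\mathcal F_S)\|\pi)$, in the product case;
- $\log\big(2\Gamma(1+1/p)(pe)^{1/p}\big)-\mathrm{Ent}(t\mid\mathcal F_S)$, with $\mathbb E|t|^p\le1$, for the ball.

The full quenched LDP therefore holds for the cube, the discrete cube and the balls with $p\ge2$. It passes by contraction to the empirical law and the Euclidean norm of the projection. For $p<2$ exponential tightness fails, and we obtain only the local principle.

For nonempty sets $T_n\subset\mathbb S_n$, let $\mathcal A_0$ be the closure of the measures $\mathsf a$ obtained with $x\in T_n$, without condition (1.1). Let $\mathcal B_0$ be the closure of the pairs $(\chi,\mathsf b)$, with no entropy condition.

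**Theorem C.** Almost surely, a state $\chi$ with $R(\chi)=1$ is a limit point of a sequence $\chi(O_nx_n)$, $x_n\in T_n$, if and only if there are $\mathsf a\in\mathcal A_0$ and $(\chi,\mathsf b)\in\mathcal B_0$ with
$$\int_0^1\frac{d\mathsf a+d\mathsf b-dr}{D(r)}\ge0\tag{1.3}$$
for all continuous concave nondecreasing $D:[0,1]\to(0,\infty)$. If this condition holds for every subsequence of $(T_n)$, then $\chi$ is almost surely a limit along the whole sequence.

**Corollary D (escape through a mesh).** Let $E_n$ be a uniform random subspace of codimension $\sim\lambda n$, where $0<\lambda<1$. Almost surely,
$$\liminf_n\frac{\mathrm{dist}(T_n,E_n)}{\sqrt n}=0\iff\lambda\le\max_{\mathsf a\in\mathcal A_0}\ \inf_D\frac{\int d\mathsf a/D}{\int_0^1dr/D},$$
with $D$ as in (1.3).

**Corollary E (Kashin's constant).** Almost surely,
$$\min_{x\ne0}\frac{\|x\|_1+\|O_nx\|_1}{\sqrt n\,|x|}\longrightarrow\min\Big\{\int|t|\,d\nu+\int|t|\,d\nu'\Big\}.$$
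The minimum is over $((\nu,1),\mathsf a)$ and $((\nu',1),\mathsf b)$ in $\mathcal B_0$, with $q=1$, that satisfy (1.3).

### 1.4 Method

We reveal the rows of $O_n$ in small blocks. After each block we keep the points whose new coordinates have the right law, and project those coordinates away. We construct a potential of a set that is almost conserved by this operation. One inequality comes from planting the block, and the other from forgetting it.

The weight $1/D$ comes from the Crisanti–Sommers functional [CS]. The use of martingales as variational parameters follows [AC, M, CIM], and the scale-by-scale viewpoint follows [S, HS]. We also use stochastic localization [E].

## 2. Tools

We use the following standard facts.

- **(F1)** For the standard Gaussian measure $\gamma$, $W_2^2(P,\gamma)\le2\,\mathrm{KL}(P\|\gamma)$ [T].
- **(F2)** A process of finite entropy relative to Wiener measure equals $W+\int v\,ds$, with $W$ a Brownian motion of its filtration. Its entropy up to time $s$ is $\frac12\mathbb E\int_0^s|v|^2$. For a decomposition in a larger filtration, this integral is an upper bound [F]. We also use Girsanov's formula and the innovation theorem: an observed process, minus the integral of the conditional mean of its drift, is a Brownian motion of the observed filtration [LS].
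- **(F3)** For i.i.d. standard Gaussian vectors, the empirical law $\pi$ and second-moment matrix $Q$ satisfy a joint LDP. The good rate function is $\mathrm{KL}(\pi\|\gamma)+\frac12\mathrm{tr}(Q-\int zz^\top d\pi)$ if $Q\succeq\int zz^\top d\pi$, and $\infty$ otherwise [KR, Lemma 4.2].
- **(F4)** If $A\subset SO(n)$ has measure at least $e^{-c\rho^2n}$, then for large $n$ its $\rho$-neighbourhood in operator norm has measure at least $1-e^{-c\rho^2n}$. Here $c>0$ is absolute [Me].
- **(F5)** For orthonormal frames $\mathbf V,\mathbf V'$ and a standard Gaussian $g$, functions of $\mathbf V^\top g$ and of $\mathbf V'^\top g$ have correlation at most $\|\mathbf V^\top\mathbf V'\|_{\rm op}$. This is Gebelein's inequality [J].
- **(F6)** For $(\log N)^{O(1)}$ independent standard Gaussians $g_k\in\mathbb R^N$, we have $\sum\langle y,g_k\rangle^2\le2N|y|^2$ for all $y$, outside probability $e^{-cN}$.

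A *continuous exploration* consists of a filtration, a Brownian motion $B$, an adapted guess $m(s)$ and a point $x$. Given numbers $\beta_k>0$, a discrete exploration becomes continuous after independent Brownian bridges are inserted. Then $B$ has increments $B(I_k)=\beta_kg_k$ on consecutive intervals $I_k$ of length $\beta_k^2$.

All probability spaces are standard Borel. The auxiliary randomness of a discrete exploration can therefore be placed in a single variable $\omega$, independent of $B$ and known at time $0$. The guesses are then nonanticipating functions of $(\omega,B)$, and $x$ is a function of $(\omega,B)$. We call this the *strong form*.

**Lemma 1 (repair).** Suppose the $g_k$ are adapted and $\sum_k\mathbb E\,\mathrm{KL}(\mathrm{law}(g_k\mid\mathcal F_{k-1})\|\gamma)\le\kappa$. After adjoining independent randomness, they can be replaced by Gaussians $g_k'$ forming an exploration, with $\sum\mathbb E|g_k-g_k'|^2\le2\kappa$.

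The hypothesis holds with $\kappa=-\log\mathbb P(A)$ after an exploration is conditioned on an event $A$. It holds with $\kappa=\mathrm I(w;\mathcal F_K\mid\mathcal F_j)$ after a variable $w$ is revealed at time $j$.

*Proof.* Apply (F1) conditionally at each step. The two bounds follow from the chain rule. ∎

In particular, by conditioning and repair we may assume that $x$ and the guesses in a finite profile are surely $O(\sqrt n)$.

**Lemma 2 (entropy).** For square-integrable $x,m$, deterministic $\beta$ and times $u<v$,
$$\mathrm I(x;\mathcal F_v\mid\mathcal F_u)\ge\mathbb E\Big[\int_u^v\beta\langle x-m,dB\rangle-\frac12\int_u^v\beta^2|x-m|^2ds\Big].$$

*Proof.* Replace $x$ by a copy that is conditionally independent of everything given $\mathcal F_u$. The exponential of the bracket then has mean at most $1$. Apply the Donsker–Varadhan inequality. ∎

Taking $\beta=e/r$ shows that any stretch of an exploration reveals information at least $\frac12\int d\mathsf a/r-o(1)$ per coordinate, where the integral is over that stretch. Hence $J,J'\ge0$.

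For a scalar exploration, Cauchy–Schwarz applied to $\mathbb E[t\int_u^ve\,dW]$ gives $\int_u^ve^2\le r(u)-r(v)$. Hence $\mathsf b\le dr$.

## 3. A regularized variational problem

In Sections 3–7, fix a state $\chi$ with $R(\chi)=1$ and
$$c_0:=\tfrac12\log(2\pi e)-\sum_\ell\lambda_\ell\,\mathrm{Ent}(\nu_\ell)<\infty.$$
Fix also $\zeta_0,\eta,\tau\in(0,1/4)$. Constants $C$ may depend on these data.

Let $\mathcal D$ be the set of concave $D$ on $[0,\infty)$ with $D(0)=0$ and $\zeta_0\le D'\le1$ that are linear on $[0,\tau]$ and have slope $\zeta_0$ on $(1,\infty)$. It is compact in the uniform norm. For a scalar exploration $\mathcal E$ of $\chi$ with finite entropy, put
$$\mathcal S(D)=\frac{\log(2\pi e\tau)}{2D'(0)}+\frac12\int_\tau^1\frac{dr}D,\qquad \Phi_{\mathcal E}(D)=\frac{\mathrm{Ent}(t\mid\mathcal F_S)}{D'(0)}+\frac12\int\frac{d\mathsf b}D-\mathcal S(D).$$

We can continue $\mathcal E$ by *localization*: observe $dY=t\,ds+dW'$, with $W'$ an independent Brownian motion, and use the innovation as Brownian motion. Then $e=r$, the entropy drops at rate $r/2$, and $r\to0$. Since $D(r)\le D'(0)r$, this does not decrease $\Phi_{\mathcal E}$.

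By Lemma 2, stopping at the first time $r(s)\le\tau$ does not decrease $\Phi_{\mathcal E}$ either. Call the resulting exploration *normal*. For it,
$$\Phi_{\mathcal E}(D)=-\frac12\int\frac{d\mathsf c}D,\qquad \mathsf c=(dr-\mathsf b)|_{[\tau,1]}+\tau\big(\log(2\pi e\tau)-2\,\mathrm{Ent}(t\mid\mathcal F_S)\big)\delta_\tau\ \ge0.$$
Localization started from the label alone gives $\frac12\int d\mathsf c/r\le c_0$, and so $\Phi_{\mathcal E}\ge-c_0/\zeta_0$.

For a finite measure $\mathsf a$ on $[2\tau,1]$, define
$$\Psi(\mathsf a,\mathcal E,D)=\frac12\int\frac{d\mathsf a}D+\Phi_{\mathcal E}(D)+\frac\eta2\int_0^1D'^2,\qquad\Upsilon(\mathsf a)=\sup_{\mathcal E}\min_{D\in\mathcal D}\Psi(\mathsf a,\mathcal E,D).$$

We also need a linearization of $\Phi$. Put $D^*(u)=\max_{0\le r\le1}(D(r)-ur)$. For a measure $0\le\mathsf m\le dr$ on $[\tau,1]$, let $\zeta(s)$, $0\le s\le S$, be the increasing rearrangement of $D'$ under the measure $d\mathsf m/D^2$. Define
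$$\Lambda_D(\mathsf m)=\sup_{\mathcal E}\Big\{\int_0^S\big[e-\tfrac12\zeta r-\tfrac12D^*(\zeta)\big]ds+\frac{\mathrm{Ent}(t\mid\mathcal F_S)}{D'(0)}\Big\}-\mathcal S(D).\tag{3.1}$$
Then $|\Lambda_D|\le C$, and near-maximizers have bounded entropy.

Appending a final interval on which $\zeta=D'(0)$ does not change (3.1). Indeed $D^*(D'(0))=0$, Lemma 2 with $\beta=D'(0)$ gives one inequality, and observing $dY=\beta t\,ds+dW'$ gives equality.

Two functions $\zeta$ may therefore be padded to a common length. Since $u\mapsto ur+D^*(u)$ is $1$-Lipschitz,
$$|\Lambda_D(\mathsf m)-\Lambda_D(\mathsf m')|\le\frac12\int_{\zeta_0}^{D'(0)}\Big|\int_{\{D'\le u\}}\frac{d\mathsf m-d\mathsf m'}{D^2}\Big|\,du.\tag{3.2}$$

Now write $d\mathsf m=\phi\,d\rho$ and change time to $\rho$, running from $1$ down to $\tau$. The integral in (3.1) becomes
$$\int_\tau^1\Big[\frac{\sqrt\phi}D\,e-\frac{\phi}{2D^2}\big(D+D'\cdot(r-\rho)\big)\Big]d\rho,$$
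where $D$ and $D'$ are evaluated at $\rho$. Hence
$$|\Lambda_D(\mathsf m)-\Lambda_{\tilde D}(\mathsf m)|\le C\|D'-\tilde D'\|_\infty.\tag{3.3}$$

**Lemma 3.** Let $\mathsf a_N\to\mathsf a\le dr$ be measures on $[2\tau,1]$. Let $\mathcal E_N$ be normal, with $\min_D\Psi(\mathsf a_N,\mathcal E_N,D)=\Upsilon(\mathsf a_N)-o(1)$. Along a subsequence, $\Phi_{\mathcal E_N}$ converges uniformly to a limit $\Phi$, and there is $\hat D\in\mathcal D$ with the following properties.

(a) $|\hat D'(r)-\hat D'(r')|\le C\,\mathsf a([r,r'])$ for $0\le r<r'$.

(b) For each $\delta>0$ there is $c>0$ such that, for large $N$, $\|D'-\hat D'\|_\infty\ge\delta$ implies $\Psi(\mathsf a_N,\mathcal E_N,D)\ge\Upsilon(\mathsf a_N)+c$.

(c) $|\Lambda_{\hat D}(dr-\mathsf a)-\Phi(\hat D)|\le\eta/2$.

*Proof.* The measures $\mathsf c_N$ have bounded mass because $\Upsilon\ge-c_0/\zeta_0$. Pass to a subsequence with $\mathsf c_N\to\mathsf c$ and $\mathsf b_N\to\mathsf b$. Let $\hat D$ minimize the limit functional
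$$\frac12\int\frac{d\mathsf a-d\mathsf c}D+\frac\eta2\int_0^1D'^2.$$

*Uniqueness.* The harmonic mean of two members of $\mathcal D$ lies in $\mathcal D$. It is concave and at most $r$, and its slope is at least $\zeta_0$ by Jensen's inequality. (We extend it beyond $1$ with slope $\zeta_0$.) The first term of the functional is linear in $1/D$. The quantity $\frac12\int_0^1D'^2=\int_0^1D^*(u)\,du$ is increasing and strictly convex in $D$. The harmonic mean is below the arithmetic mean, so the minimizer is unique.

*Proof of (a).* Put $\Delta(r)=\int_{[r,1]}(d\mathsf a-d\mathsf c)/\hat D^2$. By the first-order condition, $\hat D'$ minimizes $\int_0^1(\eta f^2-\Delta f)$ among derivatives $f$ of members of $\mathcal D$. Let $r(u)$ be the length of $\{\hat D'>u\}$. By the layer-cake formula, for almost every $u\in(\zeta_0,1)$ the number $r(u)$ maximizes
$$\phi_u(r)=\int_0^r(\Delta-2\eta u)\qquad\text{over }r\in\{0\}\cup[\tau,1].$$
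Here we use that pointwise maximizers decrease in $u$, and so define an admissible $f$.

Take such a $u<\hat D'(0)$, so that $r(u)\ge\tau$. The function $\phi_u$ is convex on $[0,2\tau]$. A maximizer in $[\tau,2\tau)$ would force it to vanish on $[0,2\tau]$, which happens for at most one $u$. Also $\phi_u'(1)<0$. Thus, for almost every such $u$, we have $r(u)\in[2\tau,1)$ and
$$\Delta(r(u))=2\eta u.\tag{3.4}$$
As $\mathsf c\ge0$, this gives $2\eta(u'-u)\le C\mathsf a([r(u'),r(u)])$ for $u<u'$, which is (a).

*Proof of (b).* By (a), $\hat D$ is $C^1$. Uniform convergence to $\hat D$ within $\mathcal D$ therefore implies uniform convergence of derivatives. Now (b) follows from compactness and uniqueness.

*Proof of (c).* By (3.2) and (3.4), it suffices to prove that $\Lambda_{\hat D}(\mathsf b_N)-\Phi_{\mathcal E_N}(\hat D)\to0$.

In $\mathcal E_N$, replace $W$ by $\int(e/\hat D(r))\,dW$, parametrized by its quadratic variation. This preserves the profile and gives $e=\hat D(r)$ and $\zeta=\hat D'(r)$. The value of $\mathcal E_N$ in (3.1) is then $\Phi_{\mathcal E_N}(\hat D)$.

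Suppose that along a subsequence another exploration beats this value by $a>0$. Use it with probability $h$ and use $\mathcal E_N$ otherwise, announcing the choice at time $0$. The quantities $e$, $r$ and $\mathrm{Ent}$ mix linearly. The function $e^2/D(r)$ is jointly convex. Its tangent inequality shows that the mixture increases $\Phi(D)$ by at least $h(a-C\|D'-\hat D'\|_\infty)$, for every $D$. By (b), a small fixed $h$ contradicts the near-optimality of $\mathcal E_N$. ∎

## 4. The potential of a finite set

Let $1/\epsilon$ be an integer with $1/\epsilon\sim\log N$. An error is *negligible* if it is $O(N^{-c})$ for some $c>0$. An event is *overwhelming* if it fails with probability at most $e^{-N^c}$. A set $T\subset\mathbb S_N$ is *separated* if its pairwise distances are at least $3\sqrt{\tau N}$. Such a set has at most $e^{CN}$ points.

A *ladder* is a possibly empty sequence $r_1,\dots,r_K\in[2\tau,1]\cap\epsilon^6\mathbb Z$ with $r_{k+1}\le r_k-\epsilon^2$. Its profile is $\mathsf a=\epsilon^2\sum\delta_{r_k}$. Weak limits of such profiles are at most $dr$.

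The set $T$ *admits* the ladder if some exploration with $x\in T$ satisfies, with probability greater than $1-\epsilon$,
$$|\langle x,g_k\rangle/N-\epsilon|<\epsilon^5,\qquad\big||x-m_k|^2/N-r_k\big|<\epsilon^5\qquad\text{for all }k.$$
We may assume that $|m_k|\le3\sqrt N$. Define
$$V(T)=\max\{\Upsilon(\mathsf a):T\text{ admits }\mathsf a\},\qquad V(\emptyset)=-\infty.$$
Admitting a ladder is an open condition on the positions of the points. This gives all the measurability needed below.

For a continuous exploration on consecutive intervals $I_k$ ending at time $S$, with $x$ taking finitely many values, put
$$\mathsf e_k=\frac{\langle x,B(I_k)\rangle}N,\qquad\mathsf r_k=\frac1N\int_{I_k}|x-m|^2,\qquad\mathsf H=-\frac1N\log\mathbb P(x\mid\mathcal F_S).$$

**Lemma 4.** Let $x$ take values in a separated set containing $T$. Let $S\le C$, with at most $\epsilon^{-2}$ intervals. Fix $\mathcal E$ and a number $a$. Suppose that with probability at least $\exp(-\epsilon^{-C})$ we have $x\in T$ and, for each $D\in\mathcal D$, there are $c_k\in[0,C]$ with
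$$\sum_k\Big[c_k\mathsf e_k-\frac{c_k^2}2|I_k|\,D\Big(\frac{\mathsf r_k}{|I_k|}\Big)\Big]+\frac{\mathsf H}{D'(0)}+\Psi(0,\mathcal E,D)\ge a.\tag{4.1}$$
Then $V(T)\ge a-C\epsilon^2$.

*Proof.* **Converting the entropy.** Append an interval on which we observe $dY=x\,ds+dW'$. Use the innovation as Brownian motion and the conditional mean as guess. By Bayes' formula, $\log\mathbb P(x\mid\mathcal F_s)$ increases by
$$\int\langle x-m,dB\rangle-\frac12\int|x-m|^2.$$
If the interval has large constant length, separation and a union bound show that the final posterior of $x$ is at least $1/2$ with overwhelming probability. The new statistics then satisfy $\mathsf e-\mathsf r/2=\mathsf H$ up to a negligible error. With $c=1/D'(0)$, this interval supplies the $\mathsf H$ term of (4.1).

**Discretizing.** Cut each interval into $\epsilon^{-2}$ equal pieces. On the first piece guess $0$. On each other piece guess the average of $m$ over the preceding piece, projected on the ball of radius $\sqrt N$. Let $e_l=\langle x,g_l\rangle/N$ and $r_l=|x-m_l|^2/N$ be the statistics of this discrete exploration.

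If $r_l<9\tau/4$, then $x$ is the point nearest to the guess. So, with overwhelming probability, $e_l$ is negligible for all such $l$. For the other $l$, use $e^2/(2D)\ge\beta e-\beta^2D/2$ and the concavity of $D$. On the given event, this yields
$$\Psi\Big(\sum_{r_l\ge2\tau}e_l^2\delta_{r_l},\mathcal E,D\Big)\ge a-C\epsilon^2\qquad\text{for all }D.$$

**Making the statistics deterministic.** By (F6), $\sum e_l^2\le2$. Round all statistics to multiples of $1/N$. Condition on the given event, on the overwhelming events used above, and on the most likely rounded values. This has probability at least $\exp(-\epsilon^{-C'})$. After repair, the statistics are deterministic up to negligible errors, outside negligible probability.

**Forming a ladder.** Discard the steps with $r_l<2\tau$ and change signs so that $e_l\ge0$. Interpolate with $\beta_l=e_l$. Then $\langle x,B(s)\rangle/N=s$ up to a negligible error. Cut time at the multiples of $\epsilon^2$, so that each new step has $e_k=\epsilon$.

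At step $k$, use the best of $0$, the old guesses already available, and $m_{k-1}+\epsilon g_{k-1}$. The last of these has error $r_{k-1}-\epsilon^2$. Each new guess is at least as good as every old guess used during the preceding piece, so $\Psi$ drops by at most $C\epsilon^2$. Since $\epsilon$ is not negligible, $r_k\ge9\tau/4-o(1)$. Finally, round the $r_k$ down. ∎

Apply Lemma 4 with no intervals and $x$ uniform on $T$. In the other direction, apply Lemma 2 with $D(r)=r$ on $[0,1]$. For separated $T$ and large $N$, this gives
$$\frac{\log|T|}N-\frac{c_0}{\zeta_0}-o(1)\le V(T)\le\frac{\log|T|}N+\eta.\tag{4.2}$$

We mostly use Lemma 4 perturbatively. Given a ladder and $\bar D\in\mathcal D$, put $\beta_k=\epsilon/\bar D(r_k)$ and $|I_k|=\beta_k^2$. Write
$$\mathsf e_k=\beta_k\epsilon+\Delta\mathsf e_k,\qquad\mathsf r_k=\beta_k^2r_k+\Delta\mathsf r_k.$$
Take $c_k=\bar D(r_k)/D(r_k)\in[\zeta_0,1/\zeta_0]$. By concavity, the left side of (4.1) is at least
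$$\Psi(\mathsf a,\mathcal E,D)+\sum_k\Big[c_k\Delta\mathsf e_k-\frac{c_k^2}2D'(r_k)\Delta\mathsf r_k\Big]+\frac{\mathsf H}{D'(0)}.\tag{4.3}$$

## 5. The structure of an optimal exploration

Take a sequence of separated sets $T^\circ$ in dimensions $\sim N$, with ladders $\mathsf a_N$ attaining $V(T^\circ)$. Choose normal $\mathcal E_N$ that are optimal up to $\epsilon^2$. Pass to a subsequence on which $\mathsf a_N\to\mathsf a$ and Lemma 3 applies.

Call $r$ *two-sided* if $\mathsf a$ charges $(r-h,r)$ and $(r,r+h)$ for every $h>0$. This holds for $\mathsf a$-almost every $r$. Fix $\delta>0$ and choose
$$1=\varrho_0>\varrho_1>\dots>\varrho_d=0$$
with two-sided interior points and $\mathsf a([\varrho_i,\varrho_{i-1}])\le\delta$. **Constants $C$ do not depend on $\delta$.**

Let $\bar D\in\mathcal D$ interpolate $\hat D$ linearly at these points. Write $D_i=\bar D(\varrho_i)$, and let $\zeta_i$ be the slope on the $i$-th *block* $(\varrho_i,\varrho_{i-1}]$. By Lemma 3(a),
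$$\|\bar D'-\hat D'\|_\infty\le C\delta,\qquad\zeta_0\le\zeta_1\le\dots\le\zeta_d,\qquad\zeta_1\le\zeta_0+C\delta.$$
Put
$$b_i=\int_{\varrho_i}^{\varrho_{i-1}}\frac{d\mathsf a}{\bar D^2},\qquad b_i'=\int_{\varrho_i}^{\varrho_{i-1}}\frac{dr-d\mathsf a}{\bar D^2}\quad(i<d),\qquad b_d'=0,$$
$$\Lambda=\Lambda_{\bar D}(dr-\mathsf a),\qquad\Theta=\frac12\sum_ib_i\big(\bar D^*(\zeta_i)+\zeta_i\big)-\Lambda.$$
Note that $|\Theta|\le C$.

Use the intervals $I_k$ determined by $\bar D$. Set $\zeta(s)=\zeta_i$ on $I_k$ when $r_k$ lies in block $i$, and let $s_i$ be the time at which that block ends. The *payoff* of an exploration on these intervals, and the nominal payoff per coordinate, are
$$\Pi=\langle x,B(S)\rangle-\frac12\int\zeta|x-m|^2,\qquad\bar\Pi=\sum_k\beta_k\epsilon-\frac12\sum_kr_k\int_{I_k}\zeta.$$
We have $\bar\Pi\to\frac12\int d\mathsf a/\bar D+\frac12\sum b_i\bar D^*(\zeta_i)$. By Lemma 3(c) and (3.3), for large $N$,
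$$\Big|V(T^\circ)-\bar\Pi+\Theta-\frac12\sum_i\zeta_ib_i\Big|\le\eta+C\delta.\tag{5.1}$$

**Lemma 5 (transfer).** Let $T^*\subset\mathbb S_{N^*}$ be separated, with $N^*\sim N$. Suppose an exploration of $T^*$ on the intervals $I_k$ satisfies, with probability bounded away from zero,
$$\sum_k(|\Delta\mathsf e_k|+|\Delta\mathsf r_k|)+\mathsf H\le C\epsilon,\qquad\frac\Pi{N^*}+\frac{\mathsf H}{\zeta_d}\ge\bar\Pi+a.$$
Then $V(T^*)\ge V(T^\circ)+a-C\delta\epsilon$ for large $N$.

*Proof.* Use (4.3) in Lemma 4. If $\|D'-\hat D'\|_\infty\ge\delta$, the gap in Lemma 3(b) dominates the perturbation. Otherwise the coefficients in (4.3) are within $C\delta$ of their values at $D=\bar D$. ∎

Now take an exploration that realizes the optimal ladder, in strong form.

**Lemma 6 (rigidity).** Suppose $k=k_N$ is such that $r_k$ tends to a two-sided point $r$. Let $w$ be a random vector with $|w|\le\sqrt N$ and $\mathrm I(w;\mathcal F_K\mid\mathcal F_{k-1})=o(N)$. Then, in probability,
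$$\langle w,x-m_k\rangle=o(N),\qquad\Big\langle w,\sum_{l\ge k}c_lg_l\Big\rangle=o(N),$$
for any deterministic $c_l$ with $\sum c_l^2$ bounded.

*Proof.* Reveal $w$ before step $k$ and repair. The Gaussians move by $o(\sqrt N)$ in total and become independent of $w$. This proves the second claim. It also shows that $\sum|\Delta\mathsf e_l|=o(1)$.

Suppose that, after a change of sign if needed, $\langle w,x-m_k\rangle\ge cN$ with probability at least $c$. On this event the guess $m_k+cw$ has error at most $r-c^2+o(1)$. Use it at all steps $l\ge k$ with $r_l>r-c^2/2$. These steps have total length bounded below, because $r$ is two-sided. So (4.3) gains a positive constant for every $D$, and Lemma 4 contradicts optimality. ∎

Define $X(s)=B(s)+\int_0^s\zeta m$ and $X_i=X(s_i)-X(s_{i-1})$. Let $M_0=0$ and $M_d=x$. For $0<i<d$, let $M_i$ be the first guess after time $s_i$, and put
$$Y_i=M_i/D_i-M_{i-1}/D_{i-1}-X_i.$$

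Let $\gamma_b$ be the centred Gaussian density of variance $b$. Define a centred Gaussian law $\Gamma$ for $(\xi_1,y_1,\dots,\xi_{d-1},y_{d-1},\xi_d,t)$ by its successive conditional densities. With $z_i=\sum_{j\le i}(\xi_j+y_j)$, these are
$$\Gamma_i=\gamma_{b_i}(\xi_i)\gamma_{b_i'}(y_i)\sqrt{D_i/D_{i-1}}\;e^{\zeta_i(D_iz_i^2-D_{i-1}z_{i-1}^2)/2}\qquad(i<d),$$
$$\Gamma_d=\gamma_{\varrho_{d-1}}(t-D_{d-1}z_{d-1})\,\gamma_{b_d}(\xi_d-\zeta_db_dt).$$
They are normalized because $\zeta_i(b_i+b_i')=1/D_i-1/D_{i-1}$ for $i<d$. Coordinates with $b_i=0$ or $b_i'=0$ are omitted, together with the corresponding vectors $X_i$ or $Y_i$. The covariance $\Sigma$ of $\Gamma$ is then invertible.

**Lemma 7.** The Gram matrix of $(X_1,Y_1,\dots,X_d,x)$, divided by $N$, converges in probability to $\Sigma$.

Let $\mathbf V$ be the Gram–Schmidt frame of these vectors, and let $0<i<d$. If $|w|\le1$ and $\mathrm I(w;\mathcal F_S\mid\mathcal F_{s_i})=o(N)$, then $\mathbf V_{>i}^\top w\to0$ in probability. Here $\mathbf V_{>i}$ consists of the columns from the blocks after $i$.

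*Proof.* Apply Lemma 6 to adapted vectors. For $k\le l$ with two-sided limits, and up to $o(1)$,
$$\frac{\langle m_k,m_l\rangle}N=\frac{\langle m_k,x\rangle}N=1-r_k,\qquad\frac1N\Big\langle\sum_jc_jg_j,m_l\Big\rangle=\epsilon\sum_{j<l}c_j.$$
By dominated convergence, these identities may be summed against the weights $\beta_k^2$.

Put $A_i=X_i-\zeta_ib_iM_{i-1}$. Up to $o(\sqrt N)$,
$$A_i=\sum_{k\in\text{block }i}\big[\beta_kg_k+\zeta_i\beta_k^2(m_k-M_{i-1})\big].$$
On block $i$ we have $\beta_k\epsilon=\beta_k^2\bar D(r_k)$ and $\bar D(r_k)+\zeta_i(\varrho_{i-1}-r_k)=D_{i-1}$. The normalized Gram matrix of $(A_i,M_i-M_{i-1})$ therefore tends to
$$\begin{pmatrix}b_i+\zeta_iD_{i-1}b_i^2&b_iD_{i-1}\\ b_iD_{i-1}&\varrho_{i-1}-\varrho_i\end{pmatrix}.$$
Pairs from different blocks are asymptotically orthogonal.

Under $\Gamma$, let $D_iz_i$ play the role of $M_i$ for $i<d$, and $t$ the role of $M_d$. Completing the square shows that the corresponding pairs are conditionally centred, with the displayed covariance. This proves the first claim.

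It also shows that the columns of $\sqrt N\,\mathbf V_{>i}$ are, up to $o(\sqrt N)$, fixed linear combinations of the $A_j$ and $M_j-M_{j-1}$ with $j>i$. Lemma 6 now gives the second claim. ∎

Consider laws $\pi=(\pi_\ell)$ and second-moment matrices $Q=(Q_\ell)$ for the coordinates of $\Gamma$. All quantities below are averaged over $\ell$ with weights $\lambda_\ell$. Let $\mathbb J_i(\pi,Q)$ be the rate in (F3), with reference law $\Gamma$, for the first $i$ blocks. Put
$$u_i=\frac1{\zeta_i}-\frac1{\zeta_{i+1}}\quad(i<d),\qquad u_d=\frac1{\zeta_d},\qquad\xi=\sum\xi_i,\qquad y=\sum y_i.$$

**Lemma 8.** Suppose the $t$-marginal of $(\pi,Q)$ is $\chi$ and $Q_{t\xi}=0$. Then $\sum u_i\mathbb J_i\ge\Theta$. If $\chi$ is proper, this bound is approached by laws $\pi$ with $Q$ equal to their second moments.

*Proof.* Put $\Gamma_i^0=\gamma_{b_i}(\xi_i)\gamma_{b_i'}(y_i)$. Let $\Gamma^0$ be the product measure with these densities, with Lebesgue measure in $t$. Telescoping gives
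$$-\sum_i\frac{\log\Gamma_i}{\zeta_i}=-\sum_i\frac{\log\Gamma_i^0}{\zeta_i}-t(\xi+y)+\frac{t^2}2\Big(\frac1{D_0}+\sum_i\zeta_i(b_i+b_i')\Big)+\mathcal S(\bar D)-\frac1{2\zeta_d}.$$
Integrating the derivative of $r/\bar D(r)$ gives
$$\frac1{D_0}-\frac1{\zeta_d}=\sum_i\bar D^*(\zeta_i)(b_i+b_i').$$
Using $Q_{tt}=1$ and $Q_{t\xi}=0$, we obtain
$$\sum_iu_i\mathbb J_i=\Theta+\Lambda-F(\pi)+E,$$
where
$$F(\pi)=\mathbb E_\pi\Big[ty-\frac{t^2}2\sum\zeta_ib_i'\Big]-\sum u_i\mathrm{KL}(\pi_{\le i}\|\Gamma^0_{\le i})-\frac12\sum b_i'\bar D^*(\zeta_i)-\mathcal S(\bar D).$$
The term $E$ is nonnegative. It is the pairing of the positive semidefinite excess $Q-\int zz^\top d\pi$ with the quadratic form
$$\sum_i\frac{\xi_i^2}{2\zeta_ib_i}+\sum_i\frac{(y_i-\zeta_ib_i't)^2}{2\zeta_ib_i'}.$$

It remains to show that $\sup F=\Lambda$. Replacing the $\xi_i$ by independent Gaussians of variances $b_i$ can only increase $F$, so only the law of the $y_i$ and $t$ matters. We may delete the last block from (3.1), since its slope is $\bar D'(0)$.

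Given $\pi$, interpolate the $y_i$ by Brownian bridges of lengths $b_i'$. Write the resulting process as $W+\int v$ by (F2). The identity
$$tv-\frac{v^2}{2\zeta}-\frac{\zeta t^2}2=-\frac\zeta2\Big(t-\frac v\zeta\Big)^2$$
gives $F\le\Lambda$.

Conversely, given a scalar exploration, let the $y_i$ be the block increments of $W+\int\zeta\,\mathbb E[t\mid\mathcal F_s]\,ds$. We have $u_i\ge0$ and $\mathrm{Ent}(t\mid\ell,y_1,\dots,y_{d-1})\ge\mathrm{Ent}(t\mid\mathcal F_S)$. With the upper bound in (F2), this shows that $F$ is at least the value of the exploration in (3.1). ∎

## 6. Revealing one block of rows

Let $L=\lfloor\epsilon N\rfloor$ and $N'=N-L$. Split $L$ coordinates into classes with proportions $\lambda_\ell+o(1)$. For an orthonormal $N\times L$ frame $U$, let $P$ be the projection on its orthogonal complement. Define
$$T_U=\big\{x'=\sqrt{N'}\,Px/|Px|\ :\ x\in T,\ \mathrm{dist}(\chi(U^\top x),\chi)<\theta\big\}.$$
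For the points that survive, $|U^\top x|^2=(1+O(\theta)+o(1))L$ and $x'=(1+O(\theta\epsilon)+o(\epsilon))Px$. If the pairwise distances in $T$ are at least $4\sqrt{\tau N}$, then $T_U$ is separated for large $N$.

**Proposition 9.** Let $\theta$ be small enough, then $N$ large enough. For every nonempty $T\subset\mathbb S_N$ with pairwise distances at least $4\sqrt{\tau N}$, and Haar $U$,
$$\frac1{\zeta_0}\log\mathbb E\,e^{\zeta_0N'V(T_U)}\le NV(T)+2\eta L.$$
If $\chi$ is proper, the left side is also at least $NV(T)-2\eta L$.

For each inequality we take a sequence of counterexamples and pass to subsequences as in Section 5.

### 6.1 Comparing two filtrations

Both proofs construct filtrations $\mathcal F\subset\mathcal F'$, with $U$ measurable for $\mathcal F_0'$, and a process
$$X=B+\int\zeta m=B'+\int\zeta m'.$$
Here $B$ and $B'$ are Brownian motions in $\mathbb R^N$ for the two filtrations. The guesses $m$ and $m'$ are adapted to the respective filtrations, and $|m|\le3\sqrt N$. Put $v=\zeta(m'-m)$.

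The triple $(x,B,m)$ explores $T$. Given $U$, the triple $(x',PB',Pm')$ explores $T_U$. We compute its statistics with $m'$ in place of $Pm'$, which only increases the errors. One of these two explorations will realize an optimal ladder.

Work on the event that $x$ survives and
$$\int|v|^2+\int|U^\top m|^2\le CL.\tag{6.1}$$
We discard events of probability $o(1)$ without comment.

First, $\int_{I_k}\langle m,v\rangle=\int_{I_k}\langle m,dB\rangle-\int_{I_k}\langle m,dB'\rangle$. So $\sum_k|\int_{I_k}\langle m,v\rangle|=o(L)$. Since $\Pi=\langle x,X(S)\rangle-\frac12\int\zeta(|x|^2+|m|^2)$, it follows that
$$\Pi'-\Pi=-\langle U^\top x,U^\top X(S)\rangle+\frac L2\sum_i\zeta_ib_i-\int\frac{|v|^2}{2\zeta}+O(\theta L)+o(L).\tag{6.2}$$

Next we claim that
$$\sum_k\big(|\mathsf e_k'-\mathsf e_k|+|\mathsf r_k'-\mathsf r_k|\big)\le C\epsilon.\tag{6.3}$$
Put $a_k=\int_{I_k}\langle x-m,v\rangle$. Expand the squares, use (6.1), and apply (F6) to the increments of $B'$ and of $U^\top B'$. This bounds the left side of (6.3) by $C\epsilon+C\sum|a_k|/N$. Replacing $x-m$ by $x'-m'$ changes the $a_k$ by at most $CL$ in total.

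If the unprimed exploration is optimal, consider $(x,B',m\pm Av)$ with $A=2\zeta_0^{-4}$, the sign on $I_k$ being that of $a_k$. If the primed one is optimal, use $(x',B',m'\pm Av)$. In either case the sum in (4.3) is at least $(\frac12\sum|a_k|-CL)/N$, for every $D$. Fixing the signs in advance costs a factor $2^{-K}$ in probability, which Lemma 4 allows. Optimality therefore forces $\sum|a_k|\le CL$ outside probability $o(1)$. This proves (6.3).

Now combine Lemma 5 with (5.1), (6.2) and (6.3). Put
$$\Xi=\langle U^\top x,U^\top X(S)\rangle+\int\frac{|v|^2}{2\zeta},\qquad\eta'=\eta+C\delta+C\theta.$$
For a number $a$, we obtain two implications. In each, the hypothesis must hold together with (6.1), with probability bounded away from zero.

- **(I)** If the exploration of $T$ is optimal and, given $U$, we have $\Xi\le a$, then
$$N'V(T_U)\ge NV(T)+L\Theta-a-\eta'L.$$
- **(II)** If the explorations of the sets $T_U$ realize a common optimal ladder $\mathsf a_N$, and $\mathsf H\le C\epsilon$ and $\Xi+N\mathsf H/\zeta_d\ge a$, then
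$$NV(T)\ge N'\Upsilon(\mathsf a_N)+a-L\Theta-\eta'L.$$

### 6.2 The lower bound: planting the frame

Fix $\theta$, and apply Section 5 with $T^\circ=T$. By Lemma 8 there are laws $\pi_\ell$, with bounded densities relative to $\Gamma$, whose $t$-marginal is within $\theta/2$ of $\chi$ and which satisfy
$$\sum_iu_i\mathbb J_i\le\Theta+\delta,\qquad|\mathbb E_\pi t\xi|\le\delta.$$
To obtain bounded densities, condition on the density being below a large constant. By the entropy inequality, the second moments of $\pi_\ell$ are at most $C\Sigma$. Let $f_\ell$ be the density of $\pi_\ell$ in the Gram–Schmidt coordinates, in which $\Gamma$ is standard.

Given the whole exploration, draw independent vectors $G_1,\dots,G_L\in\mathbb R^N$. If $l$ belongs to class $\ell$, give $G_l$ the density $f_\ell(\mathbf V^\top g)$ relative to the standard Gaussian. Let $G$ be the matrix with these columns, and put $U=G(G^\top G)^{-1/2}$.

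The matrix $G$ differs from a standard Gaussian matrix only in boundedly many directions. So $\|G^\top G/N-\mathrm{Id}\|_{\rm op}\to0$. By Lemma 7 and Chebyshev's inequality, with probability tending to one, $x$ survives and
$$\int|U^\top m|^2\le CL,\qquad|\langle U^\top x,U^\top X(S)\rangle|\le2\delta L.$$

Let $Z_s$ be the conditional density of $G$ given $\mathcal F_s$, relative to the Gaussian law and evaluated at $G$. We claim that
$$\mathbb E\log Z_{s_i}=L\,\mathbb J_i+o(L).\tag{6.4}$$
This is immediate for $i=d$. For $i<d$, use the chain rule over the columns. Given $\mathcal F_{s_i}$ and $G_{<l}$, the density of $G_l$ is the conditional average $\bar f$ of $f_\ell(\mathbf V^\top\cdot)$.

Let $f_{\ell,i}$ be the marginal density of the first $i$ blocks, and let $\mathbf V'$ be a conditionally independent copy of $\mathbf V$. By (F5),
$$\mathbb E\big\|\bar f-f_{\ell,i}(\mathbf V_{\le i}^\top\cdot)\big\|_{L^2(\gamma)}^2\le\|f_\ell\|_\infty^2\,\mathbb E\|\mathbf V_{>i}^\top\mathbf V_{>i}'\|_{\rm op}.$$
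By data processing,
$$\mathrm I(\mathbf V';\mathcal F_S\mid\mathcal F_{s_i})\le\mathrm I(G;\mathcal F_S)\le L\max_\ell\log\|f_\ell\|_\infty=o(N).$$
Lemma 7 shows that the $L^2$ distance tends to zero, uniformly in $l$. The densities are bounded, so their entropies converge. This proves (6.4).

Put $\mathcal F_s'=\mathcal F_s\vee\sigma(G)$. By (F2), $B=B'+\int v$ with $\mathbb E\log Z_s=\mathbb E\log Z_0+\frac12\mathbb E\int_0^s|v|^2$. Set $m'=m+v/\zeta$.

Let $z$ be the density of the law of $U$ relative to Haar measure. Then $\mathbb E\log_+z(U)\le\mathbb E\log Z_0+1$. Summing (6.4) with the weights $u_i$ gives
$$\mathbb E\Big[\frac{\log_+z(U)}{\zeta_1}+\int\frac{|v|^2}{2\zeta}\Big]\le L(\Theta+\delta)+o(L).$$
By Markov's inequality, the bracket is at most $L(\Theta+2\delta)$ with probability bounded below. On this event (6.1) holds and $\log_+z(U)\le CL$.

There is therefore a set of frames, of planted probability bounded below, on which (I) applies. Since $\zeta_1\le\zeta_0+C\delta$, on this set
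$$N'V(T_U)\ge NV(T)+\frac{\log z(U)}{\zeta_0}-(\eta+C\delta+C\theta)L.$$
Multiply by $\zeta_0$, exponentiate, and integrate against Haar measure. Taking $\theta$ and $\delta$ small gives the lower bound.

### 6.3 The upper bound: forgetting the frame

If the upper bound fails, it fails along a sequence with $\theta\to0$. There are only $e^{o(L)}$ ladders. So there is a ladder $\mathsf a_N$, optimal for $T_U$ on a set $\mathcal G$ of frames of Haar measure $e^{-\kappa}$, such that
$$\frac1{\zeta_0}\log\mathbb E\,e^{\zeta_0N'V(T_U)}\le N'\Upsilon(\mathsf a_N)-\frac\kappa{\zeta_0}+o(L).\tag{6.5}$$
Apply Section 5 to this ladder. Its conclusions hold for every sequence of frames in $\mathcal G$, hence uniformly over $\mathcal G$.

**A list of frames.** For a matrix $\mathbf W$ with $N$ rows, let $\mathbf z(U,\mathbf W)$ record the empirical laws and second moments of the rows of $U^\top\mathbf W$ in each class.

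Suppose $\mathbf W$ is deterministic and $\mathbf W^\top\mathbf W/N\to\Sigma_{\le i}$. For Haar $U$, the variable $\mathbf z(U,\mathbf W)$ then satisfies the LDP at speed $L$ with rate $\mathbb J_i$. To see this, note that $U^\top\mathbf W$ has the law of the first $L$ rows of $Z(Z^\top Z)^{-1/2}(\mathbf W^\top\mathbf W)^{1/2}$, with $Z$ standard Gaussian. Moreover $Z^\top Z/N\to\mathrm{Id}$ superexponentially at speed $L$. So (F3) applies.

Fix a constant $C_0>|\Theta|+1$, independent of $\delta$. Draw $\mathsf M=\lceil e^{C_0L}\rceil$ frames $U_j$ independently from Haar measure conditioned on $\mathcal G$. Fix a countable family of closed sets $\mathcal K$ that contains a neighbourhood base and the sets $\{\mathrm{tr}\,Q\ge A\}$, $A\in\mathbb N$.

For each $\mathbf W$ and $\mathcal K$, Chernoff's bound gives
$$\#\{j:\mathbf z(U_j,\mathbf W)\in\mathcal K\}\le6\mathsf Me^\kappa\,\mathrm{Haar}\{U:\mathbf z(U,\mathbf W)\in\mathcal K\}+N^2,\tag{6.6}$$
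outside probability $2^{-N^2}$. There are only $e^{O(dN\log N)}$ matrices with at most $2d$ columns and entries in $N^{-1}\mathbb Z\cap[-N,N]$. Fix a list that satisfies (6.6) for all these matrices and for the first $N$ sets $\mathcal K$.

**Hiding the index.** Choose $j$ uniformly and put $U=U_j$. Run the optimal exploration of $T_U$ in strong form, driven by $\omega$ and by the projection $PB'$ of a Brownian motion in $\mathbb R^N$. Let $x\in T$ be the preimage of its endpoint.

Put $X=B'+\int\zeta m'$. Let $\mathcal F$ be generated by $\omega$ and $X$, and let $\mathcal F'$ also contain $j$. Let $m=\mathbb E[m'\mid\mathcal F_s]$, and let $B$ be the innovation. Then $U^\top m=-U^\top v/\zeta$. The process $U^\top X=U^\top B'$ is independent of $x$ given $j$, so
$$\langle U^\top x,U^\top X(S)\rangle=o(L).\tag{6.7}$$

Define
$$\iota_i=\log\big(\mathsf M\,\mathbb P(j\mid\mathcal F_{s_i})\big)\quad(i<d),\qquad\iota_d=\log\big(\mathsf M\,\mathbb P(j\mid\mathcal F_S,x)\big).$$
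The point $x$ is a function of $(j,\omega,X)$. By Girsanov's formula, in probability,
$$\iota_i=\frac12\int_0^{s_i}|v|^2+\mathbf 1_{i=d}\,N\mathsf H+o(L).$$
Since $\iota_d\le\log\mathsf M$, both (6.1) and $\mathsf H\le C\epsilon$ hold. Also
$$\Xi+N\mathsf H/\zeta_d=\sum_iu_i\iota_i+o(L).\tag{6.8}$$

**Bounding the information from below.** For $0<i<d$, the average of $m$ over $[s_i-\sqrt\epsilon,s_i]$ is within $o(\sqrt N)$ of the corresponding average of $m'$, by (6.1). That average is within $o(\sqrt N)$ of $M_i$, by Lemma 6 and the two-sidedness of $\varrho_i$.

Form $\mathbf W=(X_1,Y_1,\dots,X_d,x)$, using these averages of $m$ in place of the $M_i$, and round its entries to $N^{-1}\mathbb Z$. By Lemma 7, $\mathbf W^\top\mathbf W/N\to\Sigma$. Moreover, $\mathbf W_{\le i}$ is measurable for the conditioning that defines $\iota_i$.

Let $A$ be a set of indices that is measurable for this conditioning. The probability that $j\in A$ and that its posterior is below $1/(N|A|)$ is at most $1/N$. So (6.6) shows that for each fixed $\mathcal K$, outside probability $o(1)$,
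$$\mathbf z(U,\mathbf W_{\le i})\in\mathcal K\ \Longrightarrow\ \iota_i+\kappa\ge L\min\big(C_0,\inf_{\mathcal K}\mathbb J_i\big)-o(L).\tag{6.9}$$

We deduce that along a subsequence, with probability bounded below,
$$\sum_iu_i(\iota_i+\kappa)\ge L(\Theta-C\delta).\tag{6.10}$$
Choose $A$ so that $\mathbb J_d\ge C_0$ on $\{\mathrm{tr}\,Q\ge A\}$. If $\mathbf z(U,\mathbf W)$ lies in this set with probability bounded below, then (6.10) follows from (6.9), because $u_d\ge1$ and $\iota_i\ge-o(L)$.

Otherwise the law of $\mathbf z(U,\mathbf W)$ has a subsequential limit on the compact set $\{\mathrm{tr}\,Q\le A\}$. Take a point in the support of this limit. Its $t$-marginal is $\chi$, and it has $Q_{t\xi}=0$ by (6.7). Apply (6.9) to small neighbourhoods of this point. Lower semicontinuity and Lemma 8 give (6.10).

Finally, $\sum u_i=1/\zeta_1\le1/\zeta_0$. So (II), (6.8) and (6.10) give
$$NV(T)\ge N'\Upsilon(\mathsf a_N)-\kappa/\zeta_0-(\eta+C\delta)L.$$
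For small $\delta$, this and (6.5) complete the proof of Proposition 9. ∎

## 7. Counting

Put $Z_T(\rho)=\#\{x\in T:\mathrm{dist}(\chi(O_nx),\chi)<\rho\}$ and $\epsilon=1/\lceil\log n\rceil$.

**Proposition 10.** Fix $\chi,\zeta_0,\eta$ and $\sigma>0$. For every sufficiently small $\tau$ there is $\theta>0$ with the following property. For large $n$ and every nonempty $T\subset\mathbb S_n$ with pairwise distances at least $\sigma\sqrt n$,
$$\frac1{\zeta_0n}\log\mathbb E\,Z_T(\theta/2)^{\zeta_0}\le V(T)+4\eta.$$
If $\chi$ is proper, then also
$$\frac1{\zeta_0n}\log\mathbb E\,Z_T(\eta)^{\zeta_0}\ge V(T)-4\eta.$$

*Proof.* Choose $\alpha$ much smaller than $\eta$, with $\alpha c_0/\zeta_0\le\eta$. Order the rows so that the classes are evenly interleaved. Put $N_0=n$ and $N_{j+1}=N_j-\lfloor\epsilon N_j\rfloor$, and stop at the first $N_m\le\alpha n$.

Apply the operation $T\mapsto T_U$ with successive blocks of rows, obtaining $T_0=T,\dots,T_m$. Given the earlier blocks, each block is a Haar frame in the remaining subspace.

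A fixed unit vector has projection of norm at most $u$ on the last subspace with probability at most $(C_\alpha u)^{\alpha n/2}$. Also $|T|\le(3/\sigma)^n$, and the accumulated rescaling factors are $1+O(\theta\log(1/\alpha))$. Given $A$, we may therefore take $\tau$ and then $\theta$ so small that, outside probability $e^{-An}$, distinct survivors stay at distance at least $4\sqrt{\tau N_j}$ at every stage.

Iterate Proposition 9 until separation first fails. By (4.2), the exceptional event contributes at most $m|T|e^{(1-A)n}$. This can be ignored for large $A$, because $V(T)\ge-c_0/\zeta_0$. Using (4.2) at the last stage, we find that the number $Z'$ of survivors satisfies
$$\Big|\frac1{\zeta_0n}\log\mathbb E\,Z'^{\zeta_0}-V(T)\Big|\le3\eta+o(1).$$
Only the lower estimate requires $\chi$ to be proper. For small $\alpha$ and $\theta$ we have $Z'\le Z_T(\eta)$, which proves the second claim.

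For the first claim, define an independent random orthogonal matrix $Q$. In each class, it applies a Haar rotation to a uniformly chosen set of $\lceil\sqrt n\rceil$ coordinates, and then permutes the class uniformly.

Fix $y\in\mathbb S_n$. With probability $e^{-o(n)}$, the chosen sets consist of the largest coordinates of $y$ in each class. In that case, with high probability, all squared coordinates are at most $n^{2/3}$ after the rotation. By Chebyshev's inequality, each of the $O(\log n)$ blocks of $Qy$ then has state $\chi(y)+o(1)$ with high probability.

So every point counted by $Z=Z_T(\theta/2)$ survives for $QO_n$ with probability at least $e^{-o(n)}$. Let $Z''\le Z$ be the number of these points that do survive. When $Z>0$,
$$\mathbb E_QZ''^{\zeta_0}\ge Z^{\zeta_0-1}\,\mathbb E_QZ''\ge e^{-o(n)}Z^{\zeta_0}.$$
Since $QO_n$ is Haar, the first claim follows. ∎

## 8. Proofs of the main results

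By scaling, we may assume that $R(\chi)=1$.

### 8.1 Three approximations

**Proper states.** Every scalar exploration is a limit of explorations of proper states, in $\mathcal B$ and in $\mathcal B_0$. With probability $h$, announced at time $0$, replace $t$ by $((R_\ell-\int t^2d\nu_\ell)/h)^{1/2}$ plus an independent standard Gaussian. Then let $h\to0$, rescaling so that $\mathbb Et^2=1$.

**A Gaussian ending.** Given $\mathcal E$ with $\mathbb Et^2=1$ and an independent standard Gaussian $g$, define an exploration $\mathcal E^h$ of $\sqrt{1-h}\,t+\sqrt h\,g$. It runs $\mathcal E$, reveals $t$, and then generates $g$ by the Brownian motion until the remaining variance is $\tau\le h$.

By concavity, $D(h+(1-h)r)\ge(1-h)(D(r)+\zeta_0h)$. Hence, for $D\in\mathcal D$,
$$\Phi_{\mathcal E^h}(D)=-\frac{1-h}2\int_0^1\frac{dr-d\mathsf b}{D(h+(1-h)r)}\ge-\frac12\int_0^1\frac{dr-d\mathsf b}{D+\zeta_0h}.\tag{8.1}$$

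**Nets.** Take a maximal $\sigma\sqrt n$-separated subset of $\mathbb S_n$. Partition the shell $\{||x|/\sqrt n-1|\le\sigma\}$ into cells, each within $2\sigma\sqrt n$ of its net point. Let $T^j$ be the set of net points whose cell has $\mu_n$-mass in $(e^{-j-1},e^{-j}]$. Then $|T^j|\le e^{j+1}$.

Moving the endpoint of an exploration by $O(\sigma\sqrt n)$ changes each $r_k$ by $O(\sigma)$. By (F6), it changes the vector $(e_k)$ by $O(\sigma)$ in Euclidean norm.

For $\tau_1\ge\tau$, let $\mathcal D_{\tau_1}$ consist of the $D\in\mathcal D$ that equal $r$ on $[0,\tau_1]$. For such $D$, with the least admissible $J'$,
$$\Phi_{\mathcal E}(D)=-J'+\frac12\int_0^1\Big(\frac1D-\frac1r\Big)(d\mathsf b-dr).$$

### 8.2 Theorem A: the upper bound

Let $A<\mathcal I(\chi)$. We claim that for some neighbourhood $G$ of $\chi$ and some $\zeta_0$,
$$\limsup\frac1{\zeta_0n}\log\mathbb E\,P_n(G)^{\zeta_0}<-A.$$
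Markov's inequality and the Borel–Cantelli lemma then give the almost sure upper bound.

Suppose the claim fails. Fix $\zeta_0,\eta,\tau_1$, and then a small $\sigma$. Cover the compact set of states with $R=1$ that lie within $O(\sigma)$ of $\chi$ by finitely many balls. Around a state with $c_0<\infty$, use the ball from Proposition 10, with $\tau\le\tau_1$. Around a state with $c_0=\infty$, (F3) gives a ball containing at most $e^{-n(|A|+1)}$ net points in expectation, and we discard it.

Only $O(n)$ values of $j$ matter, and $u\mapsto u^{\zeta_0}$ is subadditive. We therefore find a state $\chi'$ near $\chi$ and, along a subsequence, indices $j$ such that the potential associated with $\chi'$ satisfies
$$V(T^j)\ge j/n-A-5\eta.$$

We convert the optimal ladder $\mathsf a_n$, with endpoint $\hat x$, into a finite profile. Keep only the steps with $r_k\ge\tau_1$, and let $\mathcal F$ be the information available after them. By Lemma 2, the conditional Shannon entropy of $\hat x$ is at least $\frac n2\int_{r<\tau_1}d\mathsf a_n/r-o(n)$.

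Merge the retained steps into boundedly many groups, in each of which $r_k$ varies by at most $\sigma$. Each group uses its first guess and the normalized sum of its Gaussians. Draw $x$ from $\mu_n$ conditioned on the cell of $\hat x$. Then
$$\mathbb E\,\mathrm{KL}(\mathrm{law}(x\mid\mathcal F)\|\mu_n)\le j-\frac n2\int_{r<\tau_1}\frac{d\mathsf a_n}r+o(n).$$

Condition on the finitely many statistics of $x$, rounded to multiples of $1/n$. On average this adds $O(\log n)$ to the relative entropy. Choose a typical value, of at least polynomially small probability, for which the relative entropy is at most its average plus $o(n)$. Repair, and pass to a subsequence.

For $\sigma$ small enough, we obtain $(R',J,\mathsf a)\in\mathcal A$ and $(\chi',J',\mathsf b)\in\mathcal B$, with $R'=1+O(\sigma)$, such that
$$J+J'+\frac12\int\Big(\frac1D-\frac1r\Big)(\mathbf 1_{[0,1]}dr-d\mathsf a-d\mathsf b)\le A+7\eta\qquad\text{for all }D\in\mathcal D_{\tau_1}.$$
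The choice $D=r$ on $[0,1]$ bounds the nonnegative numbers $J$ and $J'$. The measures have bounded mass. Let all the parameters tend to zero and take a limit point. The inequality, with right side $A$, then holds for every $D$ in (1.2) whose slope is bounded below. By approximation it holds for all $D$. Thus $\mathcal I(\chi)\le A$, a contradiction.

### 8.3 Theorem A: the lower bound

Let $\mathcal I(\chi)<A<\infty$ and $\rho>0$. Choose $\zeta_0(A+1)$, $h$ and $\eta$ much smaller than $\rho^2$. Put $\tau_1=\zeta_0h$.

The class $\mathcal D_{\tau_1}$ is compact. So there are a finite profile and a scalar exploration $\mathcal E$, of a proper state close to $\chi$, such that
$$\frac12\int\frac{d\mathsf a}D+\Phi_{\mathcal E}(D)\ge\mathcal H-A-\eta\qquad\text{for all }D\in\mathcal D_{\tau_1}.\tag{8.2}$$
Here $\mathcal H$ is the right side of (1.1). After rescaling by factors arbitrarily close to one, both have $R=1$.

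Continue $\mathcal E$ by localization until $r(S)\le\eta\tau_1$. For $D\in\mathcal D$, let $\tilde D\in\mathcal D_{\tau_1}$ equal $\min(r,D+\tau_1)$ on $[0,1]$. Since $\mathrm{Ent}(t\mid\mathcal F_S)\le\frac12\log(2\pi e\,r(S))$, inequality (8.1) gives
$$\Phi_{\mathcal E}(\tilde D)\le-\frac12\int_{r(S)}^1\frac{dr-d\mathsf b}{\tilde D}\le\Phi_{\mathcal E^h}(D)+\eta.$$
As $D\le\tilde D$, inequality (8.2) holds for $\mathcal E^h$ and **all** $D\in\mathcal D$, with $2\eta$ in place of $\eta$. From now on we use the potential associated with the state of $\mathcal E^h$.

Take $\sigma$ small, then $\tau$ small. Replace the endpoint $x$ by its net point $\hat x$, which lies in $T^{j(\hat x)}$. By data processing and Markov's inequality,
$$j(\hat x)/n-\mathsf H\le\mathcal H+\eta$$
with probability bounded below. Some value $j=O(n)$ occurs on this event with probability at least $c/n$.

Change signs so that $e_k\ge0$, and apply Lemma 4 with unit intervals and $c_k=e_k/D(r_k)$. It gives $V(T^j)\ge j/n-A-4\eta$. Since $Z_{T^j}\le e^{j+1}$, Proposition 10 yields
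$$\mathbb P\big(Z_{T^j}(\eta)\ge e^{j-n(A+9\eta)}\big)\ge e^{-\zeta_0n(A+1)}.$$

Changing the sign of one row changes all states by $O(1/n)$, so (F4) applies on both components of $O(n)$. Outside exponentially small probability, $O_n$ is thus within $\rho$ of a matrix for which this many net points have state near $\chi$. Adding up their cells gives
$$P_n(B(\chi,C\rho))\ge e^{-n(A+9\eta)-1}$$
along the subsequence. Here $C$ depends only on the $\lambda_\ell$.

Together with Section 8.2 and a countable base of neighbourhoods, this proves the $\limsup$ formula.

If $(\mu_n)$ is regular, every subsequence has a further subsequence on which the last estimate holds outside probability $n^{-2}$. The estimate therefore holds for all large $n$, which gives the $\liminf$ formula. Conversely, if the $\liminf$ formula holds, applying the $\limsup$ formula to any subsequence shows that $\mathcal I$ is unchanged. The full LDP follows from the local one under exponential tightness.

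To find a regular subsequence, enumerate a countable base for the space of triples. For each basic set in turn, pass to a subsequence that has no finite profile in that set, if there is one. All subsequences of the diagonal sequence have the same $\mathcal A$. ∎

### 8.4 Theorem C

Let $T$ be a maximal $\sigma\sqrt n$-separated subset of $T_n$.

*Necessity.* Suppose that for no neighbourhood of $\chi$ is the probability of meeting $\chi(O_nT_n)$ exponentially small. Take $\zeta_0=\sigma^2$, $\eta=\sigma$ and $\tau\le\sigma^2$. The covering argument of Section 8.2 gives a nearby state with $V(T)\ge-5\eta$ along a subsequence.

Let $D_0$ be concave, with $D_0(0)\ge\sigma$ and slopes in $[\sigma,1/\sigma]$. Then $D=\min(r,\sigma D_0)$ on $[0,1]$ defines a member of $\mathcal D$, and
$$\frac1{D_0}\le\frac\sigma D\le\frac1{D_0}+\frac\sigma r.$$
By Lemma 2, $\int d\mathsf a_n/r\le2\log(3/\sigma)+o(1)$. Multiply the lower bound on $\Psi$ by $\sigma$. For the profile $\mathsf b_n$ of a nearly optimal normal exploration, we obtain
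$$\int_0^1\frac{d\mathsf a_n+d\mathsf b_n-dr}{D_0}\ge-O(\sigma\log(1/\sigma)).$$
Limits of the $\mathsf a_n$ lie in $\mathcal A_0$, as one sees by merging steps. Letting $\sigma\to0$ gives (1.3).

*Sufficiency.* Take $h=\eta=\zeta_0$ and $\sigma=\zeta_0^5$. Approximate $\mathsf a$ by a finite profile, and $\mathsf b$ by an exploration of a proper state. Do so closely enough that (1.3) holds up to $\eta$ for all functions $D+\zeta_0^2$, where $D$ is concave with $D(0)=0$ and $\zeta_0\le D'\le1$.

Move the endpoint to $T$. Apply Lemma 4 with $\mathcal E^h$ and $c_k=|e_k|/(D(r_k)+\zeta_0^2)$. By (8.1), $V(T)\ge-1$ for small $\zeta_0$. Proposition 10 and $|T|\le(3/\sigma)^n$ give
$$\mathbb P(Z_T(\eta)\ge1)\ge\exp\big(-\zeta_0n(2+\log(3/\sigma))\big).$$
Since $\zeta_0\log(1/\sigma)\to0$, (F4) concludes the proof as in Section 8.3. The statement about the whole sequence follows by the same subsequence argument. ∎

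### 8.5 The corollaries

*Corollary B.* Take $n$ independent copies of a scalar exploration. Discretize time, using conditional means at left endpoints as guesses. For the ball, first shrink $t$ slightly, then condition on the ball and repair.

By the law of large numbers, this gives finite profiles along the whole sequence. They converge to the scalar profile as the mesh tends to zero. Since $\int d\mathsf a/r$ is lower semicontinuous, the scalar triples belong to $\mathcal A$ for every subsequence.

Conversely, take a finite profile, interpolate it, and choose a uniform coordinate at time $0$. This gives a scalar exploration with $\mathbb Et^2=R+o(1)$, and with $\mathbb E|t|^p\le1$ in the case of the ball. Its entropy cost is at most the right side of (1.1), up to $o(1)$. This follows from superadditivity of relative entropy for product measures, and from subadditivity of differential entropy for the ball.

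By convexity of $e^2/D(r)$, the profile $\mathsf a'$ of this scalar exploration satisfies
$$\int\frac{d\mathsf a'}D\ge\int\frac{d\mathsf a}D-o(1)$$
for each $D$. A limit point of the scalar triples therefore does at least as well in (1.2). ∎

*Corollary D.* Use two classes, the first of proportion $\lambda$. The distance tends to zero along a subsequence exactly when some limit state has $R_1=0$.

The Brownian motion is independent of the label. Splitting $\mathbb E[t\int_u^ve\,dW]$ according to the label gives
$$\Big(\int_u^ve^2\Big)^{1/2}\le\sqrt{R_1}+\sqrt{(1-\lambda)(r(u)-r(v))}.$$
So $R_1=0$ forces $\mathsf b\le(1-\lambda)\,dr$ in $\mathcal B_0$. Equality is attained by $t=\mathbf 1_{\ell=2}W_1/\sqrt{1-\lambda}$. Now apply Theorem C. The maximum over $\mathsf a$ is attained by compactness and upper semicontinuity. ∎

*Corollary E.* Apply Theorem C to $T_n=\{x\in\mathbb S_n:\|x\|_1\le an\}$ for rational $a>0$. The two constructions in the proof of Corollary B give the following.

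- Every scalar profile with $R=1$ and $\int|t|\,d\nu<a$ lies in $\mathcal A_0$, for every subsequence.
- Every element of $\mathcal A_0$ is dominated, in all the integrals $\int d\mathsf a/D$, by a profile from $\mathcal B_0$ with $R=1$ and $\int|t|\,d\nu\le a$.

The map $\nu\mapsto\int|t|\,d\nu$ is continuous on states with $R=1$, so the stated limit follows. ∎
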